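\documentclass{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,algorithm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{condition}{Condition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\Lb}{L^{\mathrm{beta}}}
\newcommand{\Li}{L^{\mathrm{int}}}
\newcommand{\LG}{L^{\mathrm{G}}}

\title{Exact Confidence Bounds for a Mean in Closed Form,\\
and the Optimal Empirical Bernstein Constants}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Empirical Bernstein inequalities give closed-form, finite-sample confidence bounds for a mean in terms of the sample mean $\bar X$ and standard deviation $\hat\sigma$. The standard versions are much wider than the normal approximation. We construct a closed-form lower confidence bound for the mean of independent nonnegative observations: delete the largest observation, then evaluate a Clopper--Pearson limit at the effective sample size of the rest. The bound is valid for every sample size and level, equals the Clopper--Pearson limit on binary data, and has asymptotically exact coverage under a finite positive variance. As a consequence, we determine both constants in the empirical Bernstein inequality. For $\alpha\le 1/e$, the bound $\bar X-a\hat\sigma/\sqrt n-c/n$ has coverage at least $1-\alpha$ for every $n$ and every distribution on $[0,1]$ if and only if $a$ is at least the upper $\alpha$-quantile of the standard normal law and $c\ge\log(1/\alpha)$. The proofs rest on a $p$-value given by a ratio of two integrals of a polynomial. When the known range is loose by a factor of order $\sqrt n$, inverting this $p$-value also improves on Gaffke's bound at first order.
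\end{abstract}

\tableofcontents

\section{Introduction}

Consider independent observations $X_1,\ldots,X_n$ from an unknown distribution on $[0,1]$ with mean $\mu$. We seek a lower confidence bound $L$ such that $\PP\{L\le\mu\}\ge1-\alpha$, whatever the distribution and the sample size. The central limit theorem suggests $\bar X-z_\alpha\hat\sigma/\sqrt n$, but this bound can fail badly when a small part of the population lies far below the rest. Empirical Bernstein inequalities \cite{AMS,MP} restore validity through bounds of the form
\begin{equation}\label{eq:form}
\bar X-a\,\frac{\hat\sigma}{\sqrt n}-\frac cn ,
\end{equation}
with $a$ well above $z_\alpha$ and $c$ a multiple of $\log(1/\alpha)$. This raises two questions.

\begin{enumerate}
\item \emph{Is there a Clopper--Pearson formula for general data?} For binary data, one beta quantile gives an exact bound \cite{CP}. Beta and gamma limits at an effective sample size are widely used for other data \cite{FF,KG}, where they were introduced as approximations.
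\item \emph{What are the best constants in \eqref{eq:form}?} Simple examples force $a\ge z_\alpha$ and $c\ge\log(1/\alpha)$. The question is whether these values are attainable, and whether improving one constant must worsen the other.
\end{enumerate}

We give such a formula, and deduce that the two lower limits are attained together.

\medskip
\noindent{\bf Notation.}
We write $\bar X=\frac1n\sum_iX_i$, $\hat\sigma^2=\frac1n\sum_i(X_i-\bar X)^2$ and $M=\max_iX_i$. The standard normal density and distribution function are $\phi$ and $\Phi$, and $z_\alpha=\Phi^{-1}(1-\alpha)$. Mills' ratio is
\[
m(z)=\Phi(-z)/\phi(z)=\int_0^\infty e^{-zv-v^2/2}\,dv,
\]
a strictly decreasing function. The $\alpha$-quantile of $\mathrm{Beta}(u,v)$ is $\beta_\alpha(u,v)$. For a vector $w$, we write $w_{-i}$ for $w$ without its $i$th entry. Logarithms are natural, and empty products equal one.

\subsection{Main contributions}

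\begin{enumerate}
\item {\bf An exact bound in closed form.} We give a bound that needs the sum, the sum of squares and the maximum of the data, and one beta quantile. It is valid for all $n$ and $\alpha$, with no upper bound on the observations (Theorem~\ref{thm:beta}).

\item {\bf Optimal empirical Bernstein constants.} For $\alpha\le1/e$, we show that with probability at least $1-\alpha$,
\[
\mu\ \ge\ \bar X-z_\alpha\frac{\hat\sigma}{\sqrt n}-\frac{M\log(1/\alpha)}{n}.
\]
Neither constant can be lowered, however much the other is raised (Theorem~\ref{thm:eb}).

\item {\bf A new $p$-value for a nonnegative mean.} Both results come from an integral $p$-value with an elementary proof of validity (Theorem~\ref{thm:p}). Its inversion is less sensitive to a loose range than Gaffke's bound (Proposition~\ref{prop:range}).
\end{enumerate}

\subsection{Problem setting}

The validity results need only the following assumption.

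\begin{condition}\label{cond}
The variables $X_1,\ldots,X_n$ are independent and nonnegative, and $\EE X_i\le\mu<\infty$ for every $i$.
\end{condition}

Fix $\alpha\in(0,1)$. A statistic $L$ is \emph{valid} if $\PP\{L>\mu\}\le\alpha$ whenever Condition~\ref{cond} holds. The main case is an i.i.d.\ sample with mean $\mu$. Some restriction such as nonnegativity is unavoidable \cite{BS}.

Throughout, $Y_1,\ldots,Y_{n-1}$ denote the observations left after deleting one copy of $M$. Our confidence bounds are defined to be zero when $M=0$.

\subsection{Related work}

Empirical Bernstein inequalities were developed by Audibert, Munos and Szepesv\'ari \cite{AMS} and Maurer and Pontil \cite{MP}. Betting methods \cite{WSR} reduce the leading constant to $\sqrt{2\log(1/\alpha)}$ asymptotically, which still exceeds $z_\alpha$. Bentkus \cite{Ben} bounded tails by interpolated binomial tails, up to a factor $e^2/2$, when a variance bound is known. Kuchibhotla and Zheng \cite{KZ} gave a version with estimated variance. Romano and Wolf \cite{RW} and Austern and Mackey \cite{AM} constructed finite-sample intervals that attain the normal width asymptotically. To our knowledge, none of these works determines the valid pairs $(a,c)$ in \eqref{eq:form}.

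The closest exact procedure is that of Gaffke \cite{Gaf}, also studied by Learned-Miller and Thomas \cite{LMT}. Vlassis and Thomas \cite{VT} recently proved its validity, and their theorem led to proofs of Feige's conjecture \cite{Fu,NW}. We use Gaffke's bound only as a benchmark.

Several ingredients of our construction are classical. The polynomial $\prod_i\{1+\lambda(X_i-\mu)\}$ appears in the dual of empirical likelihood \cite{Owen}. Its average over $\lambda\in[0,1/\mu]$ is a test statistic associated with Kaplan; see \cite{Stark,WSR}. The two integrals in our proof generalize the two branches of the solution to Stein's equation for the binomial law \cite{Ehm}. The reduction to a two-point law is the usual Markov--Krein interpolation argument \cite{KS}, and the matching of two moments is the one used in \cite{FF}. Apart from standard limit theorems, the only external result in our proofs is a bound on the gamma median due to Berg and Pedersen \cite{BP}.

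\section{Main results}

\subsection{Baseline approaches}

\subsubsection{The Maurer--Pontil bound}
For i.i.d.\ data in $[0,1]$ and $n\ge2$, the lower confidence bound of \cite{MP} is
\begin{equation}\label{eq:MP}
\bar X-\sqrt{2\log(2/\alpha)}\,\frac{\hat\sigma}{\sqrt{n-1}}-\frac{7\log(2/\alpha)}{3(n-1)}.
\end{equation}
Its proof combines an exponential tail bound with a separate confidence bound for the variance. Both steps lose constant factors.

\subsubsection{Gaffke's bound}
Let $(D_0,\ldots,D_n)$ be uniform on the simplex and independent of the data. Gaffke's bound $\LG$ is the conditional $\alpha$-quantile of $\sum_{i=1}^nD_iX_i$. It is valid \cite{VT}, but it is a quantile of a spline distribution with the observations as knots. The weight $D_0$ acts as an extra observation at zero, so the bound pays for the distance from the data to zero.

\subsection{Proposed method}

We begin with the $p$-value. For $0<\mu<M$, define
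\begin{equation}\label{eq:p}
F_\mu(\lambda)=\prod_{i=1}^{n-1}\{1+\lambda(Y_i-\mu)\},\qquad
p(\mu)=\frac{\int_{-1/(M-\mu)}^{0}F_\mu(\lambda)\,d\lambda}{\int_{-1/(M-\mu)}^{1/\mu}F_\mu(\lambda)\,d\lambda}.
\end{equation}
Set $p(\mu)=1$ for $\mu\ge M$. Every factor of $F_\mu$ is nonnegative on the range of integration.

\begin{theorem}[Validity of the integral $p$-value]\label{thm:p}
Under Condition~\ref{cond} with $\mu>0$, we have $\PP\{p(\mu)\le\alpha\}\le\alpha$. If $M>0$, then $p$ increases strictly and continuously from $0$ to $1$ on $(0,M)$. The solution $\Li$ of $p(\Li)=\alpha$ is a valid lower confidence bound.
\end{theorem}

All proofs are in Appendix~\ref{app}; we describe the idea here. Put $W_i=X_i/\mu-1$. We construct a nonnegative function $h$ of $n-1$ variables such that, for every possible sample,
\begin{equation}\label{eq:cert}
\mathbf 1\{p(\mu)\le\alpha\}\ \le\ \alpha+\sum_{i=1}^nW_i\,h(W_{-i}).
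\end{equation}
Each summand has nonpositive expectation, which gives validity. The construction uses the fact that $\sum_iW_i\prod_{j\ne i}(1+\lambda W_j)$ is the derivative of $\prod_j(1+\lambda W_j)$. Integrating to the right and to the left of zero gives two candidates for $h$, and we take their minimum.

Next, we replace $Y_1,\ldots,Y_{n-1}$ by masses at $0$ and at one positive point, keeping the sum and the sum of squares. This can only increase $p(\mu)$, and it turns \eqref{eq:p} into a beta distribution function. The result is Algorithm~\ref{alg}.

\begin{algorithm}[ht]
\caption{Clopper--Pearson bound at the effective sample size}\label{alg}
{\bf Input:} Nonnegative data $X_1,\ldots,X_n$ and a level $\alpha\in(0,1)$.

{\bf Step 1:} Compute $M=\max_iX_i$, $\;T=\sum_iX_i-M$ and $Q=\sum_iX_i^2-M^2$.

{\bf Step 2:} If $T>0$, set $b=Q/T$ and $k=T^2/Q$. Otherwise set $b=M$ and $k=0$.

{\bf Return:} $\Lb=b\cdot\beta_\alpha(k+1,\,n-k)$.
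\end{algorithm}

\begin{theorem}[Validity of the closed-form bound]\label{thm:beta}
For every nonnegative sample, $\Lb\le\Li$. Hence $\Lb$ is valid for every $n\ge1$ and $\alpha\in(0,1)$.
\end{theorem}

\begin{remark}[Binary data]
If the sample consists of $K\ge1$ ones and $n-K$ zeros, then $b=1$ and $k=K-1$. Thus $\Lb=\beta_\alpha(K,n-K+1)$, the Clopper--Pearson limit. Nothing is lost on such a sample by not knowing that the population is binary.
\end{remark}

\subsection{The optimal empirical Bernstein inequality}

A bound on the beta quantile now gives an elementary formula.

\begin{theorem}[Optimal constants]\label{thm:eb}
Let $0<\alpha\le1/e$.
\begin{enumerate}
\item[(i)] For every nonnegative sample,
\begin{equation}\label{eq:eb}
\Lb\ \ge\ \bar X-z_\alpha\frac{\hat\sigma}{\sqrt n}-\frac{M+\{\log(1/\alpha)-1\}\bar X}{n}
\ \ge\ \bar X-z_\alpha\frac{\hat\sigma}{\sqrt n}-\frac{M\log(1/\alpha)}{n}.
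\end{equation}
In particular, both expressions are valid lower confidence bounds.
\item[(ii)] For real constants $a$ and $c$, the inequality
\[
\PP\Big\{\bar X-a\frac{\hat\sigma}{\sqrt n}-\frac cn>\EE X_1\Big\}\le\alpha
\]
holds for all $n$ and all i.i.d.\ samples in $[0,1]$ if and only if $a\ge z_\alpha$ and $c\ge\log(1/\alpha)$.
\end{enumerate}
\end{theorem}

\begin{corollary}[Asymptotically exact coverage]\label{cor:exact}
Let $\alpha\le1/e$, and let the data be i.i.d.\ and nonnegative with finite positive variance. Then the coverage probabilities of $\Li$, of $\Lb$ and of both bounds in \eqref{eq:eb} tend to $1-\alpha$.
\end{corollary}

\subsection{Inference under a loose range}

A known bound on the observations is often far from their bulk. The two correction terms in \eqref{eq:form} are comparable when this distance is of order $\sqrt n$ standard deviations. In that regime, the integral bound improves on Gaffke's bound at first order.

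\begin{proposition}\label{prop:range}
Let $\xi_1,\xi_2,\ldots$ be i.i.d.\ and bounded, with mean zero and variance $\sigma^2>0$. Fix $r>0$, and let the $n$th sample be $X_i=r\sigma\sqrt n+\xi_i$, which is nonnegative for large $n$. Almost surely,
\[
\sqrt n(\bar X-\Li)/\sigma\to x^{\mathrm{int}},\qquad
\sqrt n(\bar X-\LG)/\sigma\to x^{\mathrm G},
\]
where the limits solve
\[
\frac{\Phi(-x^{\mathrm{int}})}{\Phi(1/r-x^{\mathrm{int}})}=\alpha,\qquad
\PP\{Z+rE>x^{\mathrm G}\}=\alpha .
\]
Here $Z$ is standard normal and $E$ is an independent standard exponential variable. For all $r>0$ and $\alpha\in(0,1)$, we have $z_\alpha<x^{\mathrm{int}}<x^{\mathrm G}$. For fixed $\alpha$, as $r\to0$,
\[
x^{\mathrm{int}}=z_\alpha+O\big(e^{-1/(3r^2)}\big),\qquad x^{\mathrm G}=z_\alpha+r+o(r).
\]
\end{proposition}

\section{Use cases}

\subsection{Two-sided intervals for a bounded mean}
Let the data be i.i.d.\ in $[A,B]$, and let $\alpha\le2/e$. Apply \eqref{eq:eb} at level $\alpha/2$ to $X_i-A$ and to $B-X_i$. With probability at least $1-\alpha$,
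\[
|\bar X-\mu|\le z_{\alpha/2}\frac{\hat\sigma}{\sqrt n}+\frac{(B-A)\log(2/\alpha)}{n}.
\]
So the normal-approximation interval becomes valid in finite samples once each end is extended by $(B-A)\log(2/\alpha)/n$.

\subsection{Importance sampling}
Suppose each $X_i$ is a likelihood ratio times a nonnegative reward, computed from independent draws. Such products may have no useful upper bound. Theorems~\ref{thm:beta} and~\ref{thm:eb}(i) apply without truncation, because they involve only the observed maximum. They remain valid if the variance is infinite.

\subsection{Simultaneous risk bounds}
Consider $J$ fixed predictors with losses in $[0,1]$, evaluated on the same $n$ i.i.d.\ examples. Let $\hat R_j$ and $\hat\sigma_j$ be the sample mean and standard deviation of the losses of predictor $j$. For $\alpha/J\le1/e$, a union bound shows that with probability at least $1-\alpha$, all the risks satisfy
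\[
R_j\le\hat R_j+z_{\alpha/J}\frac{\hat\sigma_j}{\sqrt n}+\frac{\log(J/\alpha)}{n}.
\]
This sharpens the finite-class bound behind sample variance penalization \cite{MP}.

\section{Numerical illustration}

Table~\ref{tab} compares the constants in \eqref{eq:MP} with the optimal ones. The comparison ignores the further gain from replacing $n-1$ by $n$.

\begin{table}[ht]
\centering
\begin{tabular}{l|cc|cc}
\hline
& \multicolumn{2}{c|}{Maurer--Pontil} & \multicolumn{2}{c}{Theorem~\ref{thm:eb}}\\
$\alpha$ & $a$ & $c$ & $a$ & $c$\\
\hline
$0.05$ & 2.72 & 8.61 & 1.64 & 3.00\\
$0.01$ & 3.26 & 12.36 & 2.33 & 4.61\\
$0.001$ & 3.90 & 17.74 & 3.09 & 6.91\\
\hline
\end{tabular}
\caption{Constants in the one-sided bound \eqref{eq:form}, rounded to two decimals.}
\label{tab}
\end{table}

\section{Discussion}

We have given an exact closed-form confidence bound for a nonnegative mean, and characterized all valid constants in the empirical Bernstein inequality for $\alpha\le1/e$.

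Several questions remain. We have not determined the best $c$ for $1/e<\alpha\le1/2$. Condition~\ref{cond} bounds each mean separately, so our results do not cover the average of unequal means, or data-dependent sample sizes. Finally, we do not claim that our bounds exceed Gaffke's on every sample. Deleting the maximum can be costly when one observation dominates the sum, and a closed form that avoids this cost would be useful.

\appendix

\section{Proofs}\label{app}

We use two elementary facts. First, $A/(A+B)$ increases in $A>0$ and decreases in $B>0$. Second, for $y>-1$,
\begin{equation}\label{eq:log}
\psi(y):=\log(1+y)-y=-y^2\int_0^1\frac{v\,dv}{1+vy}.
\end{equation}
In particular, $\psi(y)/y^2$, extended continuously to $y=0$, is increasing.

\subsection{Proof of Theorem~\ref{thm:p}}

\paragraph{Validity of the $p$-value.}
Rescaling the data and $\mu$ together leaves $p$ unchanged, so assume $\mu=1$. For a vector $x$ with entries in $[-1,\infty)$, write $P_x(\lambda)=\prod_j(1+\lambda x_j)$. For $x\in[-1,\infty)^{n-1}$, define
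\[
B(x)=\int_0^1P_x,\qquad
A(x)=\begin{cases}\int_{-1/\max_jx_j}^0P_x&\text{if some }x_j>0,\\ +\infty&\text{otherwise,}\end{cases}
\]
and let
\[
h(x)=\min\{\alpha B(x),\,(1-\alpha)A(x)\}\ge0 .
\]
Fix a sample and put $w_i=X_i-1$. We prove \eqref{eq:cert} in the form
\begin{equation}\label{eq:goal}
\sum_{i=1}^nw_ih(w_{-i})\ge\mathbf 1\{p(1)\le\alpha\}-\alpha .
\end{equation}
Let $B_i=B(w_{-i})$. Since $P_w'=\sum_iw_iP_{w_{-i}}$,
\begin{equation}\label{eq:B}
\sum_{i=1}^nw_iB_i=P_w(1)-1\ge-1 .
\end{equation}
If every $w_i\le0$, then $p(1)=1$ and $w_ih(w_{-i})\ge\alpha w_iB_i$, so \eqref{eq:goal} follows.

Otherwise, relabel so that $w_1=\max_iw_i>0$, and set $A_i=\int_{-1/w_1}^0P_{w_{-i}}$. Then
\begin{equation}\label{eq:A}
\sum_{i=1}^nw_iA_i=P_w(0)-P_w(-1/w_1)=1,\qquad p(1)=\frac{A_1}{A_1+B_1}.
\end{equation}
For $i\ne1$, we have $A(w_{-i})=A_i$. Also $A(w_{-1})\ge A_1$, because $A(w_{-1})$ is either infinite or integrates a nonnegative function over an interval containing $[-1/w_1,0]$. As $w_1>0$, it follows that
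\[
\sum_{i=1}^nw_ih(w_{-i})\ge\sum_{i=1}^nw_ih_i,\qquad h_i:=\min\{\alpha B_i,(1-\alpha)A_i\}.
\]
Introduce an auxiliary index $0$ with $w_0=0$, $A_0=\int_{-1/w_1}^0P_w$ and $B_0=\int_0^1P_w>0$. For $i,j\in\{0,\ldots,n\}$,
\begin{equation}\label{eq:order}
w_i\ge w_j\quad\Longrightarrow\quad A_i\ge A_j\ \text{ and }\ B_i\le B_j .
\end{equation}
Indeed, the integrand for $j$ minus the integrand for $i$ is $\lambda(w_i-w_j)\prod_{l\ne i,j}(1+\lambda w_l)$. This has the sign of $\lambda$ on $[-1/w_1,1]$.

Suppose first that $p(1)\le\alpha$. By \eqref{eq:A} and \eqref{eq:order}, for every $i$,
\[
(1-\alpha)A_i\le(1-\alpha)A_1\le\alpha B_1\le\alpha B_i .
\]
Hence $h_i=(1-\alpha)A_i$, and $\sum_iw_ih_i=1-\alpha$, as required.

It remains to show that $\sum_iw_ih_i\ge-\alpha$ always holds. Put $\theta=\min\{\alpha,(1-\alpha)A_0/B_0\}$.
\begin{itemize}
\item If $w_i>0$, then $\alpha B_i\ge\theta B_i$ and $(1-\alpha)A_i\ge(1-\alpha)A_0\ge\theta B_0\ge\theta B_i$. So $h_i\ge\theta B_i$.
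\item If $w_i<0$, then $h_i\le\theta B_i$. This is immediate when $\theta=\alpha$. Otherwise, $(1-\alpha)A_i\le(1-\alpha)A_0=\theta B_0\le\theta B_i$.
\end{itemize}
By \eqref{eq:B}, $\sum_iw_ih_i\ge\theta\sum_iw_iB_i\ge-\theta\ge-\alpha$. This proves \eqref{eq:goal}.

Under Condition~\ref{cond},
\[
0\le\EE h(W_{-i})\le\alpha\int_0^1\prod_{j\ne i}(1-\lambda+\lambda\EE X_j)\,d\lambda\le\alpha .
\]
Independence gives $\EE[W_ih(W_{-i})]=\EE W_i\cdot\EE h(W_{-i})\le0$. Taking expectations in \eqref{eq:cert} yields $\PP\{p(\mu)\le\alpha\}\le\alpha$.

\paragraph{Inversion.}
In \eqref{eq:p}, substitute $\lambda=-1/(t-\mu)$ for $\lambda<0$ and $\lambda=1/(t+\mu)$ for $\lambda>0$. This gives
\[
\frac{p(\mu)}{1-p(\mu)}=
\int_M^\infty\frac{\prod_i(t-Y_i)}{(t-\mu)^{n+1}}\,dt\ \bigg/\int_0^\infty\frac{\prod_i(t+Y_i)}{(t+\mu)^{n+1}}\,dt .
\]
The first integral is continuous and strictly increasing in $\mu$. It diverges as $\mu\uparrow M$, since $\prod_i(t-Y_i)\ge(t-M)^{n-1}$. The second is continuous and strictly decreasing. It diverges as $\mu\downarrow0$, since $\prod_i(t+Y_i)\ge t^{n-1}$.

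Thus $\Li$ is well defined, and $\Li>\mu>0$ implies $p(\mu)<\alpha$. If $\mu=0$, then $M=0$ and $\Li=0$ almost surely. \qed

\subsection{Proof of Theorem~\ref{thm:beta}}

Assume $M>0$. We have $0<b\le M$, and $0\le k\le n-1$ by the Cauchy--Schwarz inequality. Put $j=n-1-k$. Since $kb=T$ and $kb^2=Q$, every polynomial $q$ of degree at most two satisfies
\begin{equation}\label{eq:match}
\sum_{i=1}^{n-1}q(Y_i)=k\,q(b)+j\,q(0).
\end{equation}
Fix $0<\mu<b$, and define
\[
\tilde F(\lambda)=\{1+\lambda(b-\mu)\}^k(1-\lambda\mu)^j,\qquad-\frac1{b-\mu}<\lambda<\frac1\mu .
\]
Take $\lambda\in(-1/(M-\mu),1/\mu)$. The function $g(y)=\log\{1+\lambda(y-\mu)\}$ is smooth on $[0,M]$, and $g'''$ has the sign of $\lambda$. Let $q$ be the polynomial of degree at most two with $q(0)=g(0)$, $q(b)=g(b)$ and $q'(b)=g'(b)$. By the Hermite remainder formula, for each $y\in[0,M]$ there is $\eta\in[0,M]$ such that
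\[
g(y)-q(y)=\tfrac16\,g'''(\eta)\,y(y-b)^2 .
\]
Sum over $y=Y_i$ and use \eqref{eq:match}. We obtain $F_\mu\ge\tilde F$ for $\lambda>0$, and $F_\mu\le\tilde F$ for $\lambda<0$. Since also $-1/(b-\mu)\le-1/(M-\mu)$,
\[
p(\mu)\le\int_{-1/(b-\mu)}^0\tilde F\ \bigg/\int_{-1/(b-\mu)}^{1/\mu}\tilde F .
\]
Substitute $u=(\mu/b)\{1+\lambda(b-\mu)\}$, for which $1-u=(1-\mu/b)(1-\lambda\mu)$. Then $\tilde F$ is proportional to $u^k(1-u)^j$. The right side is therefore the $\mathrm{Beta}(k+1,n-k)$ distribution function at $\mu/b$.

Taking $\mu=\Lb$ gives $p(\Lb)\le\alpha$. Hence $\Lb\le\Li$, and validity follows from Theorem~\ref{thm:p}. \qed

\subsection{A bound for beta quantiles}

Berg and Pedersen \cite{BP} proved that the median $\nu(t)$ of the gamma law with shape $t>0$ and unit scale is such that $\nu(t)-t$ is decreasing. Since $\nu(1)=\log2$, a gamma variable $\Gamma_{J+1}$ of real shape $J+1\ge1$ satisfies
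\begin{equation}\label{eq:BP}
\PP\{\Gamma_{J+1}\ge J+\log2\}\le\tfrac12 .
\end{equation}

\begin{lemma}\label{lem:beta}
Let $k>0$ and $j\ge0$ be real, with $N=k+j\ge1$. Put $s=\sqrt{kj/N}$ and $x_0=k/(N+\log2)$. For $0<\alpha\le1/2$,
\[
(N+1)\,\beta_\alpha(k+1,j+1)\ \ge\ k-z_\alpha s-\{\log(1/\alpha)-1\}\,x_0 .
\]
\end{lemma}

\begin{proof}
Let $f(u)=u^k(1-u)^j$, and let $G$ be the $\mathrm{Beta}(k+1,j+1)$ distribution function.

\medskip
\emph{Step 1: $G(x_0)\le1/2$.}
Put $\gamma=(1-x_0)/x_0$, so that $k\gamma-j=k/x_0-N=\log2$. Substitute $1-u=(1-x_0)(1+t)$ with $t\in(-1,1/\gamma)$. Then $u\le x_0$ corresponds to $t\ge0$, and
\[
\log\frac{f(u)}{f(x_0)}=j\log(1+t)+k\log(1-\gamma t)=-t\log2+j\psi(t)+k\psi(-\gamma t).
\]
Because $\psi(y)/y^2$ is increasing, $\psi(-\gamma t)\le\gamma^2\psi(t)$ for $t>0$, with the reverse inequality for $t<0$. Put $J=j+k\gamma^2$ and
\[
f_J(t)=\exp\{-t\log2+J\psi(t)\}=(1+t)^Je^{-(J+\log2)t}.
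\]
Then $f(u)/f(x_0)$ is at most $f_J(t)$ for $t>0$, and at least $f_J(t)$ for $t<0$. By \eqref{eq:BP},
\[
G(x_0)\le\int_0^\infty f_J\ \bigg/\int_{-1}^\infty f_J=\PP\{\Gamma_{J+1}\ge J+\log2\}\le\tfrac12 .
\]

\emph{Step 2: a comparison with Mills' ratio.}
For $z\ge0$, define $\ell(z)=-\log\Phi(-z)$ and
\[
x(z)=\frac{k-zs-\{\ell(z)-1\}x_0}{N+1}=x_0-\frac{zs+\{\ell(z)-\log2\}x_0}{N+1}.
\]
This function is decreasing, with $x(0)=x_0$. Fix $z$ such that $x=x(z)>0$. We claim that
\begin{equation}\label{eq:mills}
R:=\frac{N+1}{f(x)}\int_0^xf(u)\,du\ \le\ x_0+s\,m(z).
\end{equation}
Integrating $\{uf(u)\}'=(N+1)f(u)-jf(u)/(1-u)$ gives
\begin{equation}\label{eq:R}
R=x+j\int_0^x\frac{f(u)}{f(x)}\,\frac{du}{1-u}.
\end{equation}
This proves the claim when $j=0$, so assume $j>0$. Put $\rho=k/N$; then $x\le x_0\le\rho$ and $s=\sqrt{j\rho}$.

Substitute $1-u=(1-x)e^v$, with $0\le v<-\log(1-x)$, and let $g(v)=\log\{f(u)/f(x)\}$. We have $g(0)=0$ and, since $u\le\rho$,
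\[
g'(v)=N-\frac ku,\qquad g''(v)=-\frac{k(1-u)}{u^2}\le-\frac{k(1-\rho)}{\rho^2}=-\frac j\rho .
\]
Moreover,
\begin{equation}\label{eq:slope}
-g'(0)=\frac{x_0\log2+N(x_0-x)}{x}\ \ge\ \frac{(N+1)(x_0-x)}{\rho}\ \ge\ \frac{zs}{\rho}.
\end{equation}
The last inequality follows from the definition of $x(z)$. For the middle inequality there are two cases. If $x_0-x\le x_0\log2$, it follows from $x\le\rho$. Otherwise $x<(1-\log2)x_0\le\rho/2$, and it follows from $2N\ge N+1$.

Consequently, the second term of \eqref{eq:R} is at most
\[
j\int_0^\infty\exp\Big(-z\sqrt{j/\rho}\;v-\frac{jv^2}{2\rho}\Big)dv=\sqrt{j\rho}\;m(z)=s\,m(z).
\]
This proves \eqref{eq:mills}.

\medskip
\emph{Step 3: integration.}
Since $\ell'=1/m$, we have $(N+1)x'(z)=-\{x_0+s\,m(z)\}/m(z)$. As long as $x(z)>0$, \eqref{eq:mills} gives
\[
\frac{d}{dz}\big\{\log G(x(z))+\ell(z)\big\}=\frac1{m(z)}\Big(1-\frac{x_0+s\,m(z)}{R}\Big)\le0 .
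\]
By Step 1, the expression in braces is nonpositive at $z=0$. So $G(x(z))\le\Phi(-z)$ whenever $x(z)>0$. Taking $z=z_\alpha$ gives $\beta_\alpha(k+1,j+1)\ge x(z_\alpha)$, an inequality that is trivial if $x(z_\alpha)\le0$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:eb}}

Write $\ell=\log(1/\alpha)\ge1$.

\paragraph{Part (i).}
The second inequality in \eqref{eq:eb} follows from $\bar X\le M$. If $T=0$, then $\bar X=M/n$, so the middle expression in \eqref{eq:eb} is nonpositive and the first inequality holds.

Suppose $T>0$, so that $n\ge2$. Apply Lemma~\ref{lem:beta} with $N=n-1$ and $j=N-k$, and multiply by $b$:
\[
n\Lb\ge bk-z_\alpha\,bs-(\ell-1)\,bx_0 .
\]
Here $bk=T=n\bar X-M$. With $\bar Y=T/N$, we also have $bx_0\le\bar Y\le\bar X$, and
\[
(bs)^2=Q-\frac{T^2}{N}=\sum_{i=1}^{n-1}(Y_i-\bar Y)^2\le\sum_{i=1}^{n-1}(Y_i-\bar X)^2\le n\hat\sigma^2 .
\]
Substituting these relations proves \eqref{eq:eb}. Validity follows from Theorem~\ref{thm:beta}.

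\paragraph{Part (ii).}
Sufficiency follows from part (i), since $M\le1$.

Suppose $a<z_\alpha$, and take Bernoulli$(1/2)$ data. By the central limit theorem, the error probability tends to $\Phi(-a)>\alpha$ for every fixed $c$.

Suppose $c<\ell$. Choose $t$ with $\max\{c,0\}<t<\ell$, and take Bernoulli$(1-t/n)$ data. All observations equal one with probability $(1-t/n)^n\to e^{-t}>\alpha$. On that event $\hat\sigma=0$. Whatever the value of $a$, the bound then equals $1-c/n$, which exceeds the mean $1-t/n$. \qed

\subsection{Proof of Corollary~\ref{cor:exact}}

A finite second moment implies $M/\sqrt n\to0$ in probability. By the central limit theorem and Slutsky's lemma, the last bound in \eqref{eq:eb} exceeds $\mu$ with probability tending to $\alpha$. The other three bounds are at least as large, and their error probabilities are at most $\alpha$. \qed

\subsection{Proof of Proposition~\ref{prop:range}}

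Work on the almost sure event where $\bar\xi\to0$, $\hat\sigma\to\sigma$ and $\max_{i\le n}\xi_i\to\operatorname{ess\,sup}\xi_1>0$.

\paragraph{The integral bound.}
Fix $x\in\mathbb R$ and put $\mu_n=\bar X-x\sigma/\sqrt n$. For large $n$, we have $0<\mu_n<M$, with $M-\mu_n$ bounded away from zero. The differences $Y_i-\mu_n$ are uniformly bounded, and
\[
\sum_i(Y_i-\mu_n)=x\sigma\sqrt n+O(1),\qquad\sum_i(Y_i-\mu_n)^2=n\sigma^2\{1+o(1)\}.
\]
Substitute $\lambda=t/(\sigma\sqrt n)$ in \eqref{eq:p}. The limits of integration tend to $-\infty$ and $1/r$, and the integrand tends pointwise to $e^{xt-t^2/2}$.

On the range of integration, the quantities $\lambda(Y_i-\mu_n)$ are uniformly bounded. By \eqref{eq:log}, the integrand is therefore eventually at most $e^{(|x|+1)|t|-\kappa t^2}$ for some $\kappa>0$. Dominated convergence yields
\[
p(\mu_n)\to\pi(x):=\frac{\Phi(-x)}{\Phi(1/r-x)}=\frac{m(x)}{m(x-1/r)}\,e^{-x/r+1/(2r^2)} .
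\]
We have $(\log\pi)'(x)=1/m(x-1/r)-1/m(x)<0$, and $\pi$ decreases from $1$ to $0$. Since $p$ is increasing, $\sqrt n(\bar X-\Li)/\sigma\to x^{\mathrm{int}}$.

\paragraph{Gaffke's bound.}
Write $D_i=E_i/\sum_{l=0}^nE_l$ with independent standard exponential variables. Then
\[
\frac{\sqrt n}{\sigma}\Big(\bar X-\sum_{i=1}^nD_iX_i\Big)
=\frac{n}{\sum_{l=0}^nE_l}\cdot\frac{\bar XE_0-\sum_{i=1}^n(X_i-\bar X)E_i}{\sigma\sqrt n}.
\]
Conditionally on the data, Lindeberg's theorem shows that this converges in law to $rE+Z$. The limit has a continuous, strictly increasing distribution function, so the upper $\alpha$-quantiles converge to $x^{\mathrm G}$.

\paragraph{Comparison.}
Direct calculation gives
\begin{align*}
\PP\{Z+rE>x\}&=\Phi(-x)+e^{-x/r+1/(2r^2)}\,\Phi(x-1/r),\\
\pi(x)&=\Phi(-x)+\pi(x)\,\Phi(x-1/r).
\end{align*}
Since $m$ is strictly decreasing, $\pi(x)<e^{-x/r+1/(2r^2)}$. Hence $\Phi(-x)<\pi(x)<\PP\{Z+rE>x\}$ for all $x$, and so $z_\alpha<x^{\mathrm{int}}<x^{\mathrm G}$.

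As $r\to0$, for each fixed $t$,
\[
\PP\{Z+rE>z_\alpha+tr\}=\alpha+(1-t)\phi(z_\alpha)r+o(r).
\]
Thus $x^{\mathrm G}=z_\alpha+r+o(r)$, and in particular $x^{\mathrm{int}}\to z_\alpha$. Finally,
\[
\Phi(-z_\alpha)-\Phi(-x^{\mathrm{int}})=\alpha\,\Phi(x^{\mathrm{int}}-1/r)=O\big(e^{-1/(3r^2)}\big),
\]
and the mean value theorem gives the stated estimate for $x^{\mathrm{int}}$. \qed

\end{document}
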